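# Sharp criteria for weak abelian periodicity, and two questions on abelian borders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier, Harju, Puzynina and Zamboni proved that an infinite word with finitely many weakly abelian unbordered factors is bounded weakly abelian periodic. We obtain their full conclusion from either of two weaker hypotheses, both sharp. It suffices that the factors with lengths in one interval $[n,2n-3]$ are weakly abelian bordered. It also suffices that, for infinitely many $n$, the word has fewer weakly abelian unbordered factors of length at most $n$ than the Fibonacci word. We also answer both open questions of their paper in the negative, and determine the letter frequencies for which counterexamples exist.

## 1. Introduction

### Definitions

Alphabets are finite. A *proper* prefix or suffix is one that is neither empty nor the whole word. Let $\Psi(u)=(|u|_a)_a$ be the Parikh vector of $u$, and $\rho(u)=\Psi(u)/|u|$ its frequency vector. Write $w(i,j]=w_{i+1}\cdots w_j$.

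A nonempty word is *abelian bordered* if a proper prefix and a proper suffix have the same Parikh vector. It is *weakly abelian bordered*, or briefly *weakly bordered*, if a proper prefix and a proper suffix have the same frequency vector. Otherwise it is *weakly unbordered*.

An infinite word is *abelian periodic* if it can be written $v_0v_1v_2\cdots$ with $\Psi(v_1)=\Psi(v_2)=\cdots$. It is *bounded weakly abelian periodic* (BWAP) if it can be so written with $\rho(v_1)=\rho(v_2)=\cdots=\rho$ and with $|v_i|$ bounded. In that case $\rho$ is rational and is the vector of letter frequencies of $w$, and
$$D(n)=\Psi(w(0,n])-n\rho\qquad(n\ge0)$$
takes finitely many values. Let $V$ be the set of these values.

A set of nonnegative integers is *syndetic* if, for some $G$, it meets every interval of $G$ consecutive nonnegative integers. Call $w$ **tame** if it is BWAP and $D^{-1}(v)$ is syndetic for every vertex $v$ of the polytope $\operatorname{conv}V$.

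### Previous results

Ehrenfeucht and Silberger [4] proved that an infinite word is purely periodic if and only if it has finitely many unbordered factors. The main theorem of [1] is a one-way weak abelian analogue.

**Theorem (Charlier–Harju–Puzynina–Zamboni [1, Theorems 2 and 3]).** *An infinite word with finitely many weakly unbordered factors is tame.*

In [1] tameness is phrased geometrically: the word is BWAP, its lattice path lies in a cylinder with rational axis, and the path meets every "tangential line" with bounded gaps. Projection along $\rho$ maps the path onto $V$ and the tangential lines onto the vertices of $\operatorname{conv}V$, so the two formulations agree.

That paper ends with two questions.

- **Question 1.** If all sufficiently long factors of $w$ are abelian bordered, is $w$ abelian periodic?
- **Question 2.** Does every tame word have finitely many weakly unbordered factors?

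The theorem above is the result recorded in the survey [5]. I know of no later improvement and of no answer to either question.

For ordinary periodicity, Saari [8] showed that the Fibonacci word $\mathbf f=01001010\cdots$ minimizes the number of Lyndon factors of length at most $n$ among aperiodic words. His theorem is the model for Theorem 1(b,c) below. It does not give those statements, since Lyndon words such as $00110101$ can be abelian bordered.

### New results

Let $\nu_w(n)$ be the number of distinct weakly unbordered factors of $w$ of length at most $n$. With Fibonacci numbers $F_1=F_2=1$, put
$$\Phi(n)=2k-2\quad\text{for }F_k\le n<F_{k+1},\ k\ge2.$$
Thus $\Phi(n)=2\log_\varphi n+O(1)$, where $\varphi$ is the golden ratio.

Call a nonempty word an **arch** if the frequency vectors of its proper prefixes and those of its proper suffixes have disjoint convex hulls. Letters are arches, and every arch is weakly unbordered.

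**Theorem 1.** *Let $w$ be an infinite word.*

**(a)** *Suppose that, for one $n\ge3$, every factor with length in $[n,2n-3]$ is weakly bordered. Then $w$ is tame. Consecutive visits of $D$ to any vertex are at most $n-1$ apart, and every factor $u$ and letter $a$ satisfy*
$$\bigl||u|_a-\rho_a|u|\bigr|\le\rho_a(1-\rho_a)(n-1).$$
*For every $n\ge3$, the same hypothesis on $[n,2n-4]$ does not even imply BWAP.*

**(b)** *If $\nu_w(n)<\Phi(n)$ for one $n$, then $w$ is BWAP. If this holds for infinitely many $n$, then $w$ is tame.*

**(c)** *The words that are not BWAP and satisfy $\nu_w=\Phi$ are exactly those with the same factors as $\mathbf f$, up to renaming letters.*

**(d)** *The word $w$ is tame if and only if only finitely many of its factors are arches.*

Each of (a), (b) and (d) contains the theorem of [1], and (c) shows that (b) is optimal. The next two theorems settle Questions 2 and 1, respectively.

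**Theorem 2.**

**(a)** *A uniformly recurrent word has finitely many weakly unbordered factors if and only if it is BWAP.*

**(b)** *Let $\rho$ be a positive rational probability vector on $d\ge2$ letters. If $d=2$ and one entry of $\rho$ is the reciprocal of an integer, then every tame word with frequencies $\rho$ has finitely many weakly unbordered factors. For every other $\rho$, there is an ultimately periodic tame word with frequencies $\rho$ and infinitely many weakly unbordered prefixes.*

**Theorem 3.** *There is a uniformly recurrent binary word that is not abelian periodic, although every factor of length at least $59$ has an abelian border of length at most $58$. With other constants, such words exist for every positive rational frequency vector on $d\ge2$ letters.*

## 2. Arches

For a real linear form $\lambda$, call $\lambda(\rho(u))$ the *slope* of $u$. Call $u$ a *$\lambda$-arch* if every proper prefix has larger slope than $u$. Equivalently, the graph $k\mapsto\lambda(\Psi(u(0,k]))$ lies strictly above its chord at all interior points. Subtracting a linear function of $k$ does not affect this condition. Such factors are the obstruction used in [1].

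If $u=ps$ with $p,s$ nonempty, the slope of $u$ is a weighted average of the slopes of $p$ and $s$. So the proper suffixes of a $\lambda$-arch have smaller slope than the whole word, and a $\lambda$-arch is an arch. Conversely, separating the two convex hulls shows that every arch is a $\lambda$-arch for some $\lambda$.

For $u$ of length $m$, put $e_k=\Psi(u(0,k])-k\rho(u)$. Then $u$ is a $\lambda$-arch exactly when $\lambda(e_k)>0$ for $0<k<m$.

**Lemma 4.** *Let $u$ be a $\lambda$-arch of length $m\ge2$, and let $r$ minimize $\lambda(e_r)$ over $0<r<m$. Then $u(0,r]$ and $u(r,m]$ are $\lambda$-arches. The first has larger slope, so they are distinct words.*

*Proof.* Consider the graph $k\mapsto\lambda(e_k)$, which vanishes at $0$ and $m$. Its chords over $[0,r]$ and $[r,m]$ have height less than $\lambda(e_r)$ except at $r$. At every integer $0<k<m$ the graph has height at least $\lambda(e_r)$. The first chord rises and the second falls. ∎

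**Lemma 5.** *An arch of length $m\ge3$ has a proper prefix or suffix that is an arch of length greater than $m/2$.*

*Proof.* Suppose not. The set
$$\Omega=\{\lambda:\lambda(e_k)>0\text{ for }0<k<m\}$$
is open and nonempty. By Lemma 4, $m=2r$ with $r\ge2$, and for every $\lambda\in\Omega$ the unique minimizer of $\lambda(e_k)$ over $0<k<m$ is $r$.

Let $H=\{\lambda:\lambda(e_r)>0\}\supseteq\Omega$. If $\lambda\in H$ is a limit of elements of $\Omega$, then $\lambda(e_k)\ge\lambda(e_r)>0$ for $0<k<m$. Thus $\Omega$ is both open and closed in the connected set $H$, so $\Omega=H$.

The vector $2e_r$ is a nonzero integer vector with coordinate sum zero. Hence $(e_r)_c\ge1/2$ for some letter $c$. The $c$-th coordinate form lies in $H=\Omega$, so $(e_1)_c>1/2$ and $(e_{m-1})_c>1/2$. But $e_1+e_{m-1}=\Psi(u_1)-\Psi(u_m)$ has all coordinates at most $1$, a contradiction. ∎

Call $\lambda$ *generic* if its coefficients are linearly independent over $\mathbb Q$. Such a form is injective on rational vectors. The next proof uses factorization along the convex minorant, an idea going back to Spitzer [9]; see also [6, Chapter 5].

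**Lemma 6.** *If $w$ has finitely many $\lambda$-arch factors for one generic $\lambda$, then $w$ is BWAP.*

*Proof.* Cut a finite word at every integer point where its graph touches its greatest convex minorant. This factors the word into $\lambda$-arches with nondecreasing slopes.

Every prefix of $w$ has such a factorization, and only finitely many pieces are available. König's lemma gives $w=v_1v_2\cdots$, where the $v_i$ are $\lambda$-arches with nondecreasing slopes. Their lengths are bounded and their slopes are eventually constant. By genericity, $\rho(v_i)$ is eventually constant. ∎

**Lemma 7.** *If $w$ is BWAP but not tame, there is $G$ such that, for every $n$, the word $w$ has at least $\lfloor n/G\rfloor$ arch factors of length at most $n$.*

*Proof.* Take a vertex $v$ for which $D^{-1}(v)$ is not syndetic. Choose $\lambda$ minimized on $V$ only at $v$, and put $y(k)=\lambda(D(k))$. Let $t$ be the least value of $y$ for which $\{k:y(k)\le t\}$ is syndetic, say with constant $G$.

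The set $\{k:y(k)<t\}$ is nonempty and not syndetic. So for every $n$ there is $i$ with $y(i)<t$ and $y\ge t$ on $(i,i+n]$. At least $\lfloor n/G\rfloor$ integers $j\in(i,i+n]$ satisfy $y(j)=t$. For each of them, the chord of $y$ over $[i,j]$ is below $t$ at interior points. Hence $w(i,j]$ is a $\lambda$-arch. These factors have distinct lengths. ∎

## 3. Proof of Theorem 1

### Part (d)

If $w$ has finitely many arch factors, it is BWAP by Lemma 6 and tame by Lemma 7.

Conversely, let $w$ be tame, with a constant $G$ that works for all vertices. For any $\lambda$, the function $\lambda\circ D$ attains its global minimum at a vertex. If $j-i>G$, it therefore attains this minimum at some $k$ with $i<k<j$. That point is not strictly above the chord over $[i,j]$. So no arch factor is longer than $G$.

### Part (a)

Suppose that some arch factor has length at least $n$, and let $m$ be the least such length. By Lemma 5 there is an arch factor of length $m'$ with $m/2<m'<m$. Minimality gives $m'\le n-1$, so $m\le2n-3$. This contradicts the hypothesis. Thus all arch factors have length at most $n-1$, and $w$ is tame by (d).

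Let $i<j$ be consecutive visits to a vertex. Then $w(i,j]$ is a $\lambda$-arch for any $\lambda$ minimized only at that vertex. Hence $j-i\le n-1$.

Fix a letter $a$, and let $W=\max D_a-\min D_a$. Both extrema are attained at vertices. So there are $i\le k\le j$ with $j-i\le n-1$ such that $D_a$ is minimal at $i$ and $j$ and maximal at $k$. The steps of $D_a$ are $1-\rho_a$ and $-\rho_a$, whence
$$W\le(1-\rho_a)(k-i),\qquad W\le\rho_a(j-k).$$
Adding these with weights $\rho_a$ and $1-\rho_a$ gives $W\le\rho_a(1-\rho_a)(n-1)$, which is the stated inequality. Both bounds are attained by $(1^k0^l)^\omega$ with $k,l\ge1$ and $k+l=n-1$.

It remains to show that the interval cannot be shortened. For $n=3$ the interval $[n,2n-4]$ is empty. For $n\ge4$, put $r=n-2$ and take a word in $\{0^{r-1}1,0^r1\}^\omega$ with irrational letter frequencies. It is not BWAP. We show that every factor $u$ with $r+2\le|u|\le2r$ has an ordinary border.

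This is clear if the first and last letters agree. Otherwise, up to reversal, $u$ begins with $0^s1$, where $1\le s\le r$, and ends with $1$. Since $|u|>s+1$, it ends with $10^t1$ for some $t\ge r-1$. Now $s+t+2\le2r$ gives $s\le r-1\le t$. So $0^s1$ is a border.

### Part (b)

Suppose $w$ is not BWAP, and fix a generic $\lambda$. By Lemma 6, $w$ has infinitely many $\lambda$-arch factors. List those of length at least $2$ as $s_3,s_4,\dots$ in order of nondecreasing length. Put $\ell_1=\ell_2=1$ and $\ell_k=|s_k|$ for $k\ge3$.

By Lemma 4, $s_k$ is a product of two *distinct* shorter $\lambda$-arches. Therefore $\ell_k\le\ell_{k-1}+\ell_{k-2}$, and so $\ell_k\le F_k$. Thus at least $k-2$ of the $\lambda$-arch factors have length in $[2,F_k]$.

The same holds for $-\lambda$, and no word of length at least $2$ is both a $\lambda$-arch and a $(-\lambda)$-arch. At least two letters occur in $w$. Hence
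$$\nu_w(F_k)\ge2(k-2)+2\qquad(k\ge2),$$
and so $\nu_w\ge\Phi$. This proves the first assertion.

The second follows from the first and Lemma 7, because $\lfloor n/G\rfloor\ge\Phi(n)$ for all large $n$.

### Part (c)

We use the following known facts.

- The word $\mathbf f$ has exactly two unbordered factors of each length $F_k$, $k\ge2$, and none of any other length (see [2, 3]).
- The word $\mathbf f$ is Sturmian. In particular, it is uniformly recurrent, has $n+1$ factors of each length $n$, and satisfies $|\mathbf f(0,k]|_1=\lfloor k\alpha+\beta\rfloor$ for an irrational $\alpha$ and some $\beta$ [7, Chapter 2].
- A binary infinite word has at most $n+1$ factors of each length $n$ if any two factors of equal length differ by at most one in their number of $1$s [7, Chapter 2].

Since $\alpha$ is irrational, a word with the same factors as $\mathbf f$ is not BWAP. For such a word the first fact gives $\nu_w\le\Phi$, and (b) gives equality.

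Conversely, suppose $w$ is not BWAP and $\nu_w=\Phi$. As $\nu_w(1)=2$, we may take the alphabet to be $\{0,1\}$. Choose a generic $\lambda$ giving the letter $1$ the larger slope. Equality in the count in (b) forces $|s_k|=F_k$ for all $k\ge3$.

Thus $s_3=10$ and $s_4\in\{100,110\}$. For $k\ge5$, Lemma 4 shows that $s_k$ is the product of $s_{k-1}$ and $s_{k-2}$, with the one of larger slope first. So there are at most two possible sequences $(s_k)$. They are realized by $\mathbf f$ and its complement $\bar{\mathbf f}$. The same argument applies to $-\lambda$.

Consequently every arch factor of $w$ is a factor of $\mathbf f$ or $\bar{\mathbf f}$. After renaming letters, $w$ contains arbitrarily long factors of $\mathbf f$, and hence all factors of $\mathbf f$.

Now use the graph $k\mapsto|w(0,k]|_1$. By the second fact, the graph of an arch factor stays at vertical distance less than $1$ from its chord. Factor an arbitrary factor of $w$ along its convex minorant, which lies on or below its chord. This shows that its graph is less than $1$ above the chord. Symmetrically, it is less than $1$ below.

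It follows that any three of the convex sets
$$C_k=\{(\xi,\eta)\in\mathbb R^2:\ \bigl||w(0,k]|_1-\xi k-\eta\bigr|<1/2\}$$
meet: shift the chord through the two outer points by half the deviation of the middle point. By Helly's theorem, any finitely many $C_k$ meet.

So two factors of equal length differ by less than $2$ in their number of $1$s. By the third fact, $w$ has no factors besides those of $\mathbf f$. ∎

## 4. Proof of Theorem 2

### The positive statements

Suppose $w$ is BWAP and $D^{-1}(v)$ is syndetic for *every* $v\in V$. If $j-i$ is large, there are $k,l$ strictly between $i$ and $j$ with $D(k)=D(i)$ and $D(l)=D(j)$. Both $w(i,k]$ and $w(l,j]$ have frequency vector $\rho$, so $w(i,j]$ is weakly bordered. It is therefore enough to verify this stronger syndeticity.

Let $w$ be uniformly recurrent and BWAP. Choose a prefix $p$ along which $D$ takes all its values. If $w(i,i+|p|]=p$, then $D(i)+V\subseteq V$. Since $V$ is finite, $D(i)=0$. So $D$ takes all its values along every occurrence of $p$, and these occurrences are syndetic. Together with Theorem 1, this proves (a).

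Next let $w$ be tame and binary, with $\rho_a=1/q$. The integer $qD_a$ determines $D$, and its steps are $q-1$ and $-1$. Between a visit to its maximum and the next visit to its minimum, it takes every intermediate integer value. Hence every value is taken on a syndetic set.

### The counterexamples

Write $\rho=N/q$, where $N$ has positive integer entries with greatest common divisor $1$. In the remaining cases, either $d\ge3$, or $d=2$ and $N_1,N_2\ge2$.

**A height function.** There is a surjective homomorphism $h:\mathbb Z^d\to\mathbb Z$ with $h(N)=0$ whose coefficients all satisfy $|h_c|\ge2$.

For $d=2$, take $(N_2,-N_1)$. For $d\ge3$, the lattice $N^\perp\cap\mathbb Z^d$ has rank at least $2$ and lies in no coordinate hyperplane. So it has a basis $g,g',\dots$ in which $g$ has no zero entry. Take $h=tg+g'$ with $t$ a large integer. This vector is primitive in the lattice, hence in $\mathbb Z^d$.

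Number the letters $1,\dots,d$ so that those with $h_c>0$ come first. Define the *depth* of a word by $\delta(s)=-h(\Psi(s))$.

**The word.** Choose $A\in\mathbb Z^d$ with $h(A)=-1$. After adding a multiple of $N$, we may assume $A_c>N_c$ for all $c$. For a nonnegative integer vector $B$, write $[B]=1^{B_1}\cdots d^{B_d}$. Put
$$E=(1,0,\dots,0),\qquad x=[A],\qquad H_0=2+\sum_c|h_c|N_c.$$
Fix $K\equiv1\pmod{A_d}$ so large that $KN-2A$ has positive entries and $Kq>H_0|x|$. Define
$$u=[KN-2A]\ [N]^m\ [KN+A+E]\ [A-E].$$
Then $\Psi(u)=(2K+m)N$. Since $[N]$ has depth zero, the depths of suffixes of $u$ have an upper bound $H$ independent of $m$. Fix $m$ with $mq>H|x|$, and let
$$w=xu^\omega.$$
This word is BWAP with frequencies $\rho$. Since $x=1[A-E]$, every proper suffix of $x$ is a proper suffix of $u$.

**Claim 1.** *The word $w$ is tame.*

Deleting the first letter of $w$ leaves a purely periodic word whose period is a conjugate of $u$. So $D$ is periodic on $n\ge1$, and it suffices to show that $D(0)=0$ is not a vertex.

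At the end of the prefix $xu$, the value of $D$ is $v=A-|x|\rho$. This is nonzero, since $h(A)\ne0=h(N)$. The last two brackets of $u$ have total Parikh vector $KN+2A$. Just before them, the value of $D$ is therefore $v-2v=-v$. So $0$ is the midpoint of two distinct points of $V$.

**Claim 2.** *Every proper suffix of $u$ has depth at least $2$.*

Read $u$ from right to left. The depths at the bracket boundaries are
$$0,\ 1+h_1,\ 2,\ \dots,\ 2,\ 0.$$
Within each bracket the depth first increases and then decreases, in steps of size at least $2$. So the depth at an interior position exceeds that at one of the two ends of the bracket by at least $2$.

**Claim 3.** *No proper suffix $s$ of $u$ has $\Psi(s)\in\mathbb ZA+\mathbb Z\Psi(u)$.*

Suppose $\Psi(s)=kA+l\Psi(u)$. Then $k=\delta(s)\in[2,H]$ and $|s|=k|x|+l|u|$. Both $|s|$ and $k|x|$ lie strictly between $0$ and $|u|$, so $l=0$.

Since $|s|=k|x|<mq$, the suffix $s$ does not start in the first bracket. If it started in $[N]^m$, we would have $k\le H_0$ and $|s|>Kq>H_0|x|$, which is impossible. So $s$ is a suffix of $[KN+A+E][A-E]$.

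As $|s|_1=kA_1>A_1-1$, the suffix $s$ contains a letter $1$ of $[KN+A+E]$. It therefore contains every letter $d$ of both brackets, and
$$kA_d=KN_d+2A_d\equiv N_d\pmod{A_d}.$$
This contradicts $0<N_d<A_d$.

**Claim 4.** *Every prefix $xu^r$ is weakly unbordered.*

A proper suffix of $xu^r$ has the form $su^l$, where $s$ is empty or a proper suffix of $u$. By Claim 2 its depth is $0$ in the first case and at least $2$ in the second. Since $\delta(xu^r)=1$, a proper prefix either has the form $xu^t$ and depth $1$, or has negative depth.

Words with equal frequency vectors have depths of the same sign. So a weak border must consist of a prefix $xu^t$ and a suffix $su^l$ with $s$ nonempty. Their Parikh vectors are proportional, and comparing depths gives
$$\Psi(s)+l\Psi(u)=\delta(s)\bigl(A+t\Psi(u)\bigr).$$
This contradicts Claim 3.

Claims 1 and 4 complete the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

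Let $U$ and $z$ be words with the same frequency vector $\rho$, with $|z|=q$ and $|U|=tq$ for a positive integer $t$. For irrational $\theta\in(t,t+1)$, let $w_\theta$ be the concatenation of blocks $U$ and $Uz$ whose block boundaries are $q\lfloor n\theta\rfloor$, $n\ge0$.

This word is a nonerasing morphic image of a Sturmian word, so it is uniformly recurrent. Its function $D$ is bounded and vanishes at block boundaries.

**Lemma 8.** *Suppose that, on $\{0,\dots,|U|\}$, the function $D$ is nonconstant on every residue class modulo $q$. Then $w_\theta$ is not abelian periodic.*

*Proof.* Suppose it is abelian periodic with preperiod length $c$ and period length $T$. Then $D(c+kT)$ is a bounded affine function of $k$, hence constant.

Let $0\le e\le|U|$ with $e\equiv c\pmod q$. Since $\theta/T$ is irrational, there are arbitrarily large $n$ with $\lfloor n\theta\rfloor\equiv(c-e)/q\pmod T$. For such $n$, the position $q\lfloor n\theta\rfloor+e$ lies in $c+T\mathbb N$, and $D$ has the value $D(e)$ there. So $D(e)$ is the same for all these $e$, a contradiction. ∎

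### The binary example

Take
$$U=(1110101000)^2(10)^4,\qquad z=10,$$
so that $q=2$ and $t=14$. Let $w=w_\theta$ and $g(k)=|w(0,k]|_1-|w(0,k]|_0$. Then $g(k)\in\{0,1,2,3\}$ and $g(k)\equiv k\pmod2$. The first values of $g$ are $0,1,2,3$, so $w$ is not abelian periodic by Lemma 8.

Within $U$, the values $0$ and $3$ are taken at the offsets
$$S_0=\{0,10,20,22,24,26,28\},\qquad S_3=\{3,5,7,13,15,17\}.$$
Each of the two sumsets contains fifteen consecutive even integers:
$$S_0+S_0\supseteq\{20,22,\dots,48\},\qquad S_3+S_3=\{6,8,\dots,34\}.$$

Fix $i\ge0$ and $j\ge i+59$. Put $m=i+j$, and let $m'$ be the even member of $\{m-1,m\}$. Choose a block boundary $p$ with $i<p\le i+30$. Then $m'-p\ge28$.

Block boundaries are even, start at $0$, and are at most $30$ apart. So for each $c\in\{0,3\}$ there is a block boundary $r$ with $m'-p-r\in S_c+S_c$. Consequently there is $k_c\in[p,p+28]$ with
$$g(k_c)=g(m'-k_c)=c.$$

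Consider $\sigma(k)=g(k)+g(m-k)$ for $0\le k\le m$. Its steps are $0$ or $\pm2$. If $m$ is even, then $\sigma(k_0)=0$ and $\sigma(k_3)=6$. If $m$ is odd, then $\sigma(k_0)=1$ and $\sigma(k_3)=5$, because $g$ must step from $0$ to $1$ and from $3$ to $2$.

In either case, between $k_0$ and $k_3$ the function $\sigma$ takes every value in $[0,6]$ with the parity of $m$. In particular it takes the value $\sigma(i)$. So $\sigma(i+\ell)=\sigma(i)$ for some $1\le\ell\le58$, that is,
$$g(i+\ell)-g(i)=g(j)-g(j-\ell).$$
The prefix and suffix of length $\ell$ of $w(i,j]$ are therefore abelian equivalent.

### Arbitrary frequencies

Write $\rho=N/q$ as in Section 4. We build $U$ from the two *pieces*
$$y=1^{2N_1}\cdots d^{2N_d},\qquad z=d^{N_d}\cdots1^{N_1}.$$
Let $X=\{0,1,3,4,5\}$ and $X'=\{2,6,7,8,9,10\}$. Each of $X+X$, $X+X'$ and $X'+X'$ contains all residues modulo $11$. Put $B_k=yz$ for $k\in X$ and $B_k=zy$ for $k\in X'$. Let
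$$U=(B_0B_1\cdots B_{10})^3,$$
so that $t=99$, and let $w=w_\theta$.

For $1\le r\le q$, the length-$r$ prefix of $y$ contains $\min(r,2N_1)$ letters $1$. That of $z$ contains $\max(0,r-q+N_1)$, which is smaller. Pieces start at multiples of $q$, with $D=0$ at each start. So Lemma 8 applies, and $w$ is not abelian periodic.

From now on, measure the starts of pieces and blocks in units of $q$. In $B_0\cdots B_{10}$, the pieces $y$ and $z$ start at
$$3X\cup(3X'+1)\qquad\text{and}\qquad(3X+2)\cup3X',$$
respectively. The sum of any two of these sets, equal or not, lies in $[0,66)$ and contains all residues modulo $33$. Passing to the cube $U$ adds $\{0,33,66,99,132\}$ to each sumset. Hence:

$(*)$ For any two types of pieces, every integer in $[33,132]$ equals $s+s'$, where $s$ and $s'$ are starts in $U$ of pieces of those respective types.

Let $j-i\ge200q$. Let $a$ and $b$ be the starts of the pieces containing the letters $w_{i+1}$ and $w_{j+1}$. Choose a block boundary $p$ with $a<p\le a+100$. Since $b\ge133$, there is a block boundary $r$ with $a+b-p-r\in[33,132]$.

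By $(*)$, there are pieces of the same respective types as those at $a$ and $b$, starting at $p+s$ and $r+s'$, with
$$(p+s)+(r+s')=a+b.$$
Put $\ell=q(p+s-a)$, so that $0<\ell\le198q$. The positions $i$ and $i+\ell$ have the same offset in pieces of the same type, and so do $j$ and $j-\ell$. Therefore $D(i+\ell)=D(i)$ and $D(j-\ell)=D(j)$.

The prefix and suffix of length $\ell$ of $w(i,j]$ thus both have Parikh vector $\ell\rho$. So every factor of length at least $200q$ has an abelian border of length at most $198q$. ∎
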